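\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\inte}{int}

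\begin{document}
\title{BV functions with zero boundary values\\
and closed ideals\\
on general metric measure spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 31E05, 26B30, 46E36.
\hfill\break {\it Keywords\,}: metric measure space, bounded variation, zero boundary values,
spectral synthesis, closed ideal, plan, outer capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a complete separable metric measure space, and on every open subset of such a space, we
characterize the norm closure of the $\BV$ functions with compact support in an arbitrary set.
Neither a doubling condition nor a Poincar\'e inequality is assumed. The characterization is
in terms of limits along almost every curve, and we show that no pointwise characterization
exists in this generality. Furthermore, we determine all closed ideals of $\BV$: each of them
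is generated by one function, and is defined by the vanishing of limits along a family of
curves. As an application, we show that the variational $\BV$-capacity is an outer capacity.
\end{abstract}

\section{Introduction}

There are two usual ways to impose zero boundary values in a Dirichlet problem on a set $D$.
One can ask that a function be a norm limit of functions with compact support in $D$, or that
it vanish on the complement of $D$ in some fine sense. For Sobolev functions on $\R^n$ the two
conditions are equivalent. This property is known as spectral synthesis, see
\cite[Chapters 9 and 10]{AH} and \cite{Net}. For Newton-Sobolev functions on metric spaces, see
\cite[Theorem 4.8]{S-H} and \cite[Section 5.4]{BB}.

For functions of bounded variation ($\BV$ functions) the corresponding theorem is due to Lahti
\cite[Theorem 3.16]{L}. Let $X$ be a \emph{PI space}, that is, a complete metric space with a
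doubling measure and a $(1,1)$-Poincar\'e inequality, and let $D\subset X$. The theorem says
that $u\in\BV(X)$ is a limit in the $\BV$ norm of functions with compact support in $D$ if and
only if
\begin{equation}\label{eq:pointwise}
u^{\wedge}(x)=u^{\vee}(x)=0\quad\textrm{for }\mathcal H\textrm{-a.e. }x\in X\setminus D.
\end{equation}
Here $u^\wedge,u^\vee$ are the approximate limits and $\mathcal H$ is the codimension one
Hausdorff measure. An earlier version is \cite[Theorem 6.9]{LaSh2}, and later work on zero
boundary values in PI spaces can be found in \cite{L-R}. The proof in \cite{L} uses the
quasi-semicontinuity theorem of \cite{LaSh}, which rests on both structural assumptions. On the
other hand, the various definitions of $\BV$ agree on all locally complete spaces
\cite{ADM,APS}, and Newton-Sobolev functions are quasicontinuous on such spaces \cite{EP}.

In this paper we remove the doubling condition, the Poincar\'e inequality, and local
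compactness from Lahti's theorem. We also allow $u$ to be given only on an arbitrary open set
$\Om\subset X$. A function $u\in\BV(\Om)$ has an essential limit $Tu(\gamma)$ at the initial
point of almost every curve $\gamma$ in $\Om$, where ``almost every'' refers to measures on
curves with bounded barycenter. In Theorem \ref{thm:main} we show that $u$ is a limit in
$\BV(\Om)$ of functions with compact support in $D\subset X$ if and only if
\begin{equation}\label{eq:curvewise}
Tu(\gamma)=0\quad\textrm{for almost every curve }\gamma\textrm{ starting in }X\setminus D.
\end{equation}
If $D$ is not Borel, the condition is imposed on some Borel superset of $X\setminus D$. When
$\Om=X$ is a PI space, \eqref{eq:curvewise} is equivalent to \eqref{eq:pointwise}. When
$X\setminus D$ is a part of $\partial\Om$, the theorem describes mixed boundary conditions, and
no extension property of $\Om$ is needed; compare \cite{ET} for Sobolev functions in $\R^n$.
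Limits along curves are a classical substitute for Sobolev traces, see \cite{Oht} and also
\cite{EGMV}. Here the pointwise formulation has to be given up: Example \ref{ex:no pointwise}
shows that no condition of the form \eqref{eq:pointwise} works in general, whatever
representatives and null sets are used. Example \ref{ex:tree} shows that our negligible curve
families cannot be replaced by those of zero $1$-modulus.

Other notions of zero boundary values are also in use for $\BV$ functions, see
\cite[Remark 3.13]{L}. One may require only that $u=0$ almost everywhere outside $D$, or that
$u$ vanish on one side of a surface. Each of these conditions defines a closed lattice ideal.
In Theorem \ref{thm:ideals} we determine all closed ideals of $\BV(\Om)$. They are exactly the
spaces
\[
\{u\in\BV(\Om):\,Tu(\gamma)=0\textrm{ for almost every }\gamma\in\Gamma\},
\]
where $\Gamma$ is a family of curves. Moreover, each of them is generated by a single function,
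although $\BV(\Om)$ is usually nonseparable. The model for this result is Stollmann's
description of the closed ideals of regular Dirichlet spaces \cite{Sto}, where one-sided
conditions do not occur. To our knowledge the result for $\BV$ is new even in $\R^n$.

The main step is Proposition \ref{prop:key}. It shows that if the capacities of a decreasing
sequence of sets of finite perimeter do not tend to zero, then a nonnegligible family of curves
starts inside all of the sets. We obtain these curves by joining infinitely many flows whose
supports have bounded overlap. Finally, in Theorem \ref{thm:outer} we extend the outer capacity
property of the variational $\BV$-capacity, also proved in \cite{L} for PI spaces, to our
setting.

\section{Definitions and notation}\label{sec:definitions}

Here we fix the setting and define traces along curves.

We assume that $(X,d)$ is a complete separable metric space, that $\mu$ is a Borel measure on
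$X$ which is finite on bounded sets, and that $\Om\subset X$ is a fixed open set. Since a
locally complete space is open in its completion, $\Om$ can be any locally complete separable
metric space. Inequalities between $L^1$ functions are understood $\mu$-almost everywhere
(a.e.), and we always use Borel representatives. The support $\supp u$ of a function on $\Om$
is the smallest closed subset of $X$ outside which $u$ vanishes a.e.

For a locally Lipschitz function $f$, let $\lip f(x):=\inf_{r>0}\Lip(f|_{B(x,r)})$. This is an
upper gradient of $f$, and it is sublinear in $f$. For open $U\subset\Om$ and $u\in L^1(\Om)$,
the total variation is
\[
\|Du\|(U):=\inf\Big\{\liminf_{i\to\infty}\int_U\lip u_i\,d\mu:\,
u_i\in\Lip_{\loc}(U),\ u_i\to u\textrm{ in }L^1_{\loc}(U)\Big\},
\]
where ``local'' refers to a neighborhood of each point. Minimal $1$-weak upper gradients, which
are used in \cite{L}, give the same quantity \cite{ADM,APS}. We write
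\[
\|u\|:=\|u\|_{L^1(\Om)}+\|Du\|(\Om),\qquad P(E):=\|D\chi_E\|(\Om),
\]
and denote by $\BV(\Om)$ the Banach space of functions with $\|u\|<\infty$.

The following facts are standard and need no structural assumptions; see \cite{M,ADM} and the
summary in \cite[Section 2.1]{BLP}. The total variation in an open set is lower semicontinuous
under $L^1$-convergence. If open sets $U_j$ increase to $\Om$, then
$\|Du\|(U_j)\to\|Du\|(\Om)\in[0,\infty]$. If $u,v\in\BV(\Om)$, then $\|Du\|$ extends to a finite
Borel measure on $\Om$, and we have
\begin{equation}\label{eq:submodular}
\|\min\{u,v\}\|+\|\max\{u,v\}\|\le\|u\|+\|v\|
\end{equation}
as well as the coarea formula
\begin{equation}\label{eq:coarea}
\|Du\|(\Om)=\int_{-\infty}^{\infty}P(\{u>t\})\,dt.
\end{equation}
In particular $u_+$, $u_-$, and $|u|$ have norm at most $\|u\|$. For Lipschitz
$f\colon X\to[0,1]$ and open $U\subset\Om$ we have the Leibniz rule
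\begin{equation}\label{eq:leibniz}
\|D(fu)\|(U)\le\int_U f\,d\|Du\|+\int_U|u|\lip f\,d\mu.
\end{equation}

All curves $\gamma\colon[0,\ell_\gamma]\to X$ are rectifiable and parametrized by arc length.
Constant curves are allowed and are identified with points. The end points are
$e_0(\gamma):=\gamma(0)$ and $e_1(\gamma):=\gamma(\ell_\gamma)$. After rescaling the parameter,
the curves form a Borel subset of $C([0,1];X)$. Line integrals of nonnegative Borel functions,
reparametrization, restriction, and concatenation are Borel operations; see \cite{ADS,AILP} for
background. For a Borel measure $\pi$ on curves, its \emph{barycenter} is the measure
\[
m_\pi(A):=\int\!\!\int_\gamma\chi_A\,ds\,d\pi(\gamma).
\]
Let $\mathcal C$ consist of the points of $\Om$ and of the nonconstant curves with
$\gamma((0,\ell_\gamma))\subset\Om$. Thus the end points of a nonconstant curve may lie on
$\partial\Om$. The following is a version of the plans of \cite{ADM,ADS}.

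\begin{definition}
A \emph{plan} is a finite Borel measure $\pi$ on $\mathcal C$ such that $m_\pi\le C\mu$ for some
$C<\infty$, and whose restriction to the constant curves is absolutely continuous with respect
to $\mu$. A family $\Gamma\subset\mathcal C$ is \emph{negligible} if it is $\pi$-null for every
plan $\pi$. A property holds for \emph{almost every curve} if the curves in $\mathcal C$ for
which it fails form a negligible family.
\end{definition}

A family of constant curves is negligible exactly when it is $\mu$-null. A family of
nonconstant curves has zero $1$-modulus if some Borel function $0\le\rho\in L^1(X)$ has infinite
integral over each of them. Such families are clearly negligible.

Let $\Var(u,\gamma)$ be the essential variation of $u\circ\gamma$ on $(0,\ell_\gamma)$, with the
value zero for constant curves.

\begin{lemma}\label{lem:variation}
If $u\in\BV(\Om)$ and $\pi$ is a plan with $m_\pi\le C\mu$, then
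\[
\int\Var(u,\gamma)\,d\pi(\gamma)\le C\|Du\|(\Om).
\]
\end{lemma}
\begin{proof}
Take $u_i\in\Lip_{\loc}(\Om)$ with $u_i\to u$ a.e. and $\int_\Om\lip u_i\,d\mu\to\|Du\|(\Om)$.
For $\pi$-a.e. nonconstant $\gamma$ we have $u_i\circ\gamma\to u\circ\gamma$ a.e., and hence
$\Var(u,\gamma)\le\liminf_i\int_\gamma\lip u_i\,ds$. Now apply Fatou's lemma.
\end{proof}

Thus for almost every nonconstant curve we can define the \emph{trace}
\[
Tu(\gamma):=\operatorname*{ess\,lim}_{t\to0^+}u(\gamma(t))
=\lim_{k\to\infty}k\int_0^{1/k}u(\gamma(t))\,dt.
\]
For a constant curve $x$ we let $Tu(x):=u(x)$. Up to negligible families, $Tu$ is a Borel
function that does not depend on the representative of $u$, and $T$ is linear and order
preserving with $T|u|=|Tu|$. If $u$ is the restriction of a continuous function on $X$, then
$Tu(\gamma)=u(\gamma(0))$. If $\chi_E\in\BV(\Om)$, then $T\chi_E\in\{0,1\}$, and for nonconstant
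$\gamma$ the equality $T\chi_E(\gamma)=1$ means that $\gamma(t)\in E$ for a.e. small $t$.

An \emph{ideal} is a linear subspace $I\subset\BV(\Om)$ such that $u\in I$ whenever
$u\in\BV(\Om)$ and $|u|\le|v|$ for some $v\in I$.

\begin{lemma}\label{lem:kernel}
For every $\Gamma\subset\mathcal C$, the space
\[
I_\Gamma:=\{u\in\BV(\Om):\,Tu(\gamma)=0\textrm{ for almost every }\gamma\in\Gamma\}
\]
is a closed ideal.
\end{lemma}
\begin{proof}
Only closedness needs a proof. Suppose $\sum_k\|u_k-u\|<\infty$. Then $u_k\to u$ a.e. For almost
every nonconstant curve,
\[
\sum_k|Tu_k(\gamma)-Tu(\gamma)|\le
\sum_k\Var(u_k-u,\gamma)+\frac1{\ell_\gamma}\sum_k\int_\gamma|u_k-u|\,ds,
\]
and both sums on the right are integrable with respect to every plan, by Lemma
\ref{lem:variation} and the bound on the barycenter. Hence $Tu_k\to Tu$ for almost every curve.
\end{proof}

For comparison with \cite{L} we need two facts about PI spaces. We follow \cite[Section 2]{L}
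for the definitions of $\mathcal H$ and of the $1$-capacity $\capa_1$. Recall that $u^\vee(x)$
is the infimum of those $t$ for which $\{u>t\}$ has density zero at $x$, and that
$u^\wedge=-(-u)^\vee$. These are Borel functions, equal to $u$ a.e. If $\Om=X$ is a PI space,
the following hold by \cite{LaSh}; see \cite[(3.6), Lemma 3.7, Proposition 3.9]{L}.
\begin{enumerate}[{(A)}]
\item If $u\in\BV(X)$, $\mathcal H(N)=0$, and $\eps>0$, there is an open set $U\supset N$ with
$\capa_1(U)<\eps$ such that $u^\vee$ and $-u^\wedge$, restricted to $X\setminus U$, are upper
semicontinuous.
\item If $\|w_k\|\to0$, then $w_k^\vee\to0$ $\mathcal H$-a.e. along a subsequence.
\end{enumerate}

\begin{lemma}\label{lem:PI}
Let $\Om=X$ be a PI space, $u\in\BV(X)$, and $\mathcal H(N)=0$. Then almost every curve
satisfies $\gamma(0)\notin N$ and $u^\wedge(\gamma(0))\le Tu(\gamma)\le u^\vee(\gamma(0))$.
\end{lemma}
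\begin{proof}
This is clear for constant curves, since $\mu(N)=0$. Take $U_j$ from (A) with $\eps=2^{-j}$, and
functions $f_j\ge\chi_{U_j}$ with upper gradients $g_j$ such that
$\rho:=\sum_j(f_j+g_j)\in L^1(X)$. If a nonconstant curve meets $U_j$, then
$\int_\gamma(f_j+g_j)\,ds\ge\min\{1,\ell_\gamma\}/2$. Since $\int_\gamma\rho\,ds<\infty$ for
almost every curve, almost every nonconstant curve avoids some $U_j$. The claim follows from
semicontinuity along such a curve.
\end{proof}

\section{Construction of plans}

In this section we construct curves that start inside each member of a decreasing sequence of
sets.

We begin with a form of the max-flow min-cut theorem. That theorem was used to produce measures
on curves in \cite{DEKS,FO}. The duality argument below is of the kind used in \cite{ADS,AILP},
and the compactness argument is close to the one behind the good functions of \cite{EP}.

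\begin{lemma}\label{lem:flow}
Let $\nu_0,\nu_1$ be Borel probability measures on $X$, let $m$ be a finite Borel measure on
$X$, and let $0<\eta<1$. Suppose that
\begin{equation}\label{eq:cut}
\int f\,d\nu_0-\int f\,d\nu_1\le\int\lip f\,dm+\eta
\end{equation}
for every Lipschitz $f\colon X\to[0,1]$. Then there is a Borel measure $\sigma$ on the curves in
$X$, of total mass $1-\eta$, such that
\begin{equation}\label{eq:flow}
(e_0)_*\sigma\le\nu_0,\qquad(e_1)_*\sigma\le\nu_1,\qquad m_\sigma\le m.
\end{equation}
\end{lemma}
\begin{proof}
Embed $X$ isometrically as a closed subset of a separable Banach space $Y$. Let $\mathcal S$ be
the set of triples of finite nonnegative Borel measures on $Y$ for which the inequalities
\eqref{eq:flow} are satisfied by some finitely supported measure of mass $1-\eta$ on the curves
in $Y$. This set is convex, and stable under adding nonnegative measures.

We claim that $(\nu_0,\nu_1,m)$ lies in the weak closure of $\mathcal S$. If not, the
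Hahn-Banach theorem gives bounded continuous functions $a_0,a_1,g$ on $Y$ that strictly separate
it from $\mathcal S$. By the stability property they are nonnegative, and
\[
\int a_0\,d\nu_0+\int a_1\,d\nu_1+\int g\,dm<
(1-\eta)\inf_\gamma\Big(a_0(e_0(\gamma))+a_1(e_1(\gamma))+\int_\gamma g\,ds\Big).
\]
The infimum, taken over the curves in $Y$, is positive, and we normalize it to be $1$. Let
\[
f(y):=\min\Big\{1,\ \inf_{\gamma(0)=y}\Big(\int_\gamma g\,ds+a_1(e_1(\gamma))\Big)\Big\}.
\]
Then $0\le f\le1$ and $1-a_0\le f\le a_1$. Moreover $|f(y)-f(z)|\le\int_{[y,z]}g\,ds$, so $f$ is
Lipschitz with $\lip f\le g$. Now \eqref{eq:cut} gives
$1-\int a_0\,d\nu_0-\int a_1\,d\nu_1\le\int g\,dm+\eta$, a contradiction.

The weak topology on finite nonnegative measures is metrizable. Hence there are triples
$(\nu_{0,k},\nu_{1,k},m_k)\in\mathcal S$, with corresponding measures $\sigma_k$, that converge
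to $(\nu_0,\nu_1,m)$. By Prokhorov's theorem there are compact sets $K_i\subset Y$ with
$(\nu_{0,k}+m_k)(Y\setminus K_i)\le4^{-i}$ for all $i,k$. Let $\Gamma_N$ consist of the curves of
length at most $2^N$ that lie in the compact set
$\bigcap_{i\ge N}\{\dist(\cdot,K_i)\le2^{-i}\}$. By the Arzel\`a-Ascoli theorem, $\Gamma_N$ is
relatively compact in $C([0,1];Y)$. A curve that starts in $K_i$ and gets farther than $2^{-i}$
from it has length at least $2^{-i}$ outside $K_i$. Therefore
\[
\sigma_k(\Gamma_N^c)\le2^{-N}m_k(Y)+\sum_{i\ge N}(4^{-i}+2^{-i}).
\]
So the $\sigma_k$ are tight, and a subsequence converges weakly to a measure $\sigma$ of mass
$1-\eta$ on $C([0,1];Y)$.

The first two inequalities of \eqref{eq:flow} pass to the limit. If $g$ is bounded and
continuous with $\inf g>0$, then $\gamma\mapsto\int_\gamma g\,ds$ is lower semicontinuous, with
the value $\infty$ on nonrectifiable paths. Hence
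$\int\!\int_\gamma g\,ds\,d\sigma\le\int g\,dm$. It follows that $\sigma$-a.e. path is
rectifiable and that $m_\sigma\le m$. Finally, $\sigma$-a.e. path starts in $X$ and has zero
length in the open set $Y\setminus X$, so it lies in $X$. Reparametrizing the paths completes
the proof.
\end{proof}

For a Borel set $G\subset\Om$, let
\[
c(G):=\inf\{\|w\|:\,w\in\BV(\Om),\ w\ge\chi_G\textrm{ a.e.}\}.
\]

\begin{proposition}\label{prop:key}
Let $G_1\supset G_2\supset\ldots$ be Borel subsets of $\Om$ with $\chi_{G_n}\in\BV(\Om)$ and
$\inf_nc(G_n)>0$. Then there is a nonzero plan $\pi$ such that $T\chi_{G_n}(\gamma)=1$ for all
$n\in\N$ and $\pi$-a.e. $\gamma$.
\end{proposition}
\begin{proof}
The functional
\[
p(u):=\inf\{\|w\|:\,w\in\BV(\Om),\ w\ge u\textrm{ a.e. on }G_n\textrm{ for some }n\}
\]
is nonnegative and sublinear on $\BV(\Om)$. Passing to positive parts shows that
$p(\chi_{G_1})\ge\inf_nc(G_n)>0$. Let $b:=1/p(\chi_{G_1})$. By the Hahn-Banach theorem there is
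a linear functional $\Lambda\le bp$ with $\Lambda(\chi_{G_1})=1$. Then $\Lambda(u)\le b\|u\|$,
and
\begin{equation}\label{eq:monotone}
\Lambda(u)\le\Lambda(v)\quad\textrm{whenever }u\le v\textrm{ a.e. on some }G_n.
\end{equation}
In particular $\Lambda(\chi_{G_n})=1$ for every $n$.

\medskip
\noindent\emph{Step 1: approximating $\Lambda$ by densities.}
Let $G$ be one of the sets $G_n$, so that $0<\mu(G)<\infty$. On the convex set
$W_G:=\{v\in\BV(\Om):\,0\le v\le\chi_G\}$ define
\[
J_G(v):=\|Dv\|(\Om)+\|D(\chi_G-v)\|(\Om)-P(G).
\]
This functional is convex and nonnegative, and $J_G(\chi_G-v)=J_G(v)$. By \eqref{eq:coarea},
$J_G(v)=\int_0^1J_G(\chi_{\{v>s\}})\,ds$. Thus $J_G((v-t)_+)\le J_G(v)$ for $0\le t\le1$.

We claim that for every $\eps>0$ there is a bounded Borel function $\varphi\ge0$, vanishing
outside $G$ and with $\int\varphi\,d\mu=1$, such that
\begin{equation}\label{eq:adapted}
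\Big|\Lambda(v)-\int v\varphi\,d\mu\Big|\le bJ_G(v)+\eps\quad\textrm{for all }v\in W_G.
\end{equation}
We call such a density \emph{adapted} to $(G,\eps)$.

By lower semicontinuity there is $\delta>0$ such that
$b(P(G)-\|D(\chi_G-v)\|(\Om))\le\eps$ when $v\in W_G$ and $\int v\,d\mu\le\delta$. For the other
$v\in W_G$ this quantity is at most $bP(G)\delta^{-1}\int v\,d\mu$. Since
$\Lambda(v)\le b\|v\|$, we find $M\ge1/\mu(G)$ such that
\begin{equation}\label{eq:M}
\Lambda(v)\le bJ_G(v)+\eps+M\int v\,d\mu\quad\textrm{for all }v\in W_G.
\end{equation}
The set $\mathcal D:=\{\varphi:\,0\le\varphi\le M\chi_G,\ \int\varphi\,d\mu=1\}$ is convex and
weakly compact in $L^2(G)$. Given $v\in W_G$, choose $t\in[0,1]$ with
\[
M\mu(\{v>t\})\le1\le M\mu(G\cap\{v\ge t\}).
\]
There is $\varphi\in\mathcal D$ with $\varphi=M$ on $\{v>t\}$ and $\varphi=0$ on $\{v<t\}$, and
then $\int v\varphi\,d\mu=t+M\int(v-t)_+\,d\mu$. By \eqref{eq:monotone}, and \eqref{eq:M}
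applied to $(v-t)_+$,
\[
\Lambda(v)\le t+\Lambda((v-t)_+)\le\int v\varphi\,d\mu+bJ_G(v)+\eps.
\]
Thus
\[
\sup_{v\in W_G}\min_{\varphi\in\mathcal D}
\Big(\Lambda(v)-\int v\varphi\,d\mu-bJ_G(v)\Big)\le\eps.
\]
The expression is concave in $v$, and affine and continuous in $\varphi$ on the compact convex
set $\mathcal D$. By Fan's minimax theorem \cite{Fan}, the supremum and the minimum can be
interchanged. This gives one $\varphi\in\mathcal D$ satisfying \eqref{eq:adapted} without the
absolute value. Replacing $v$ by $\chi_G-v$ gives the other sign.

\medskip
\noindent\emph{Step 2: a flow between two densities.}
Let $G\supset G'$ be two of the sets $G_n$, let $0<\eps<1/3$, and let $\varphi,\varphi'$ be
adapted to $(G,\eps)$ and $(G',\eps)$. We claim that there is a plan $\sigma$ of mass
$1-3\eps$, whose curves lie entirely in $\Om$, such that
\begin{equation}\label{eq:step2}
(e_0)_*\sigma\le\varphi\mu,\qquad(e_1)_*\sigma\le\varphi'\mu,\qquad m_\sigma\le4b\,\mu|_G.
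\end{equation}
Let $\Om_k:=\{x:\,\dist(x,X\setminus\Om)>1/k\}$, with $\Om_k=X$ if $\Om=X$. It suffices to
verify \eqref{eq:cut} for some $k$, with $\nu_0=\varphi\mu$, $\nu_1=\varphi'\mu$,
$m=4b\,\mu|_{G\cap\Om_k}$, and $\eta=3\eps$. Indeed, almost all nonconstant curves given by
Lemma \ref{lem:flow} then lie in $\overline{\Om_k}\subset\Om$, and the distribution of the
constant ones is at most $\varphi\mu$.

Suppose instead that for every $k$ there is a Lipschitz $f_k\colon X\to[0,1]$ with
\begin{equation}\label{eq:violation}
\int f_k(\varphi-\varphi')\,d\mu>4b\int_{G\cap\Om_k}\lip f_k\,d\mu+3\eps.
\end{equation}
The $k$th inequality is also satisfied by every convex combination of the functions $f_j$,
$j\ge k$. By weak compactness and Mazur's lemma we can therefore assume that $f_k\to f$ in
$L^2(G)$, and so in $L^1(G)$. Let $s:=\liminf_k\int_{G\cap\Om_k}\lip f_k\,d\mu$, which is finite
by \eqref{eq:violation}. For $H\in\{G,G'\}$ and $j\le k$, the Leibniz rule \eqref{eq:leibniz}
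gives
\[
\|D(f_k\chi_H)\|(\Om_j)+\|D((1-f_k)\chi_H)\|(\Om_j)\le P(H)+2\int_{G\cap\Om_k}\lip f_k\,d\mu.
\]
Letting $k\to\infty$ and then $j\to\infty$, we get $f\chi_H\in W_H$ and $J_H(f\chi_H)\le2s$. By
\eqref{eq:monotone}, $\Lambda(f\chi_G)=\Lambda(f\chi_{G'})$. Hence \eqref{eq:adapted} yields
$\int f(\varphi-\varphi')\,d\mu\le4bs+2\eps$. But by \eqref{eq:violation} this integral is at
least $4bs+3\eps$. This proves the claim.

\medskip
\noindent\emph{Step 3: joining the flows.}
Let $\Gamma_n\subset\mathcal C$ consist of the points of $G_n$ and of the curves with
$\int_\gamma\chi_{G_n}\,ds>0$. These Borel families decrease. We claim that
$\bigcap_n\Gamma_n$ is not negligible. Suppose that it is, so that $\sigma(\Gamma_n)\to0$ for
every plan $\sigma$.

Let $\eps_j:=2^{-j-3}$, $j\ge1$. We select a subsequence $(H_j)$ of $(G_n)$, starting with
$H_1=G_1$ and $H_2=G_2$. As soon as $H_j$ is chosen, we fix a density $\varphi_j$ adapted to
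$(H_j,\eps_j)$. Given $H_j$ and $H_{j+1}$, apply Step 2 to $\varphi_j,\varphi_{j+1}$ with
$\eps=\eps_j$, obtaining a plan $\sigma$. Choose $H_{j+2}=G_n$, later in the sequence than
$H_{j+1}$, with $\sigma(\Gamma_n)<\eps_j$. Let $\sigma_j$ be the restriction of $\sigma$ to the
complement of $\Gamma_n$. Its mass is $1-r_j$ with $0<r_j\le4\eps_j$, its constant curves lie
outside $H_{j+2}$, and $m_{\sigma_j}\le4b\,\mu|_{H_j\setminus H_{j+2}}$. Consequently
\begin{equation}\label{eq:overlap}
\sum_jm_{\sigma_j}\le8b\,\mu|_{G_1}.
\end{equation}

Add an isolated point $\dagger$ to $\mathcal C$, and define probability measures on
$X\times(\mathcal C\cup\{\dagger\})\times X$ by
\[
Q_j:=(e_0,\mathrm{id},e_1)_*\sigma_j+\frac1{r_j}
\big(\varphi_j\mu-(e_0)_*\sigma_j\big)\otimes\delta_\dagger\otimes
\big(\varphi_{j+1}\mu-(e_1)_*\sigma_j\big).
\]
The first and last marginals of $Q_j$ are $\varphi_j\mu$ and $\varphi_{j+1}\mu$. By
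disintegration and the Ionescu-Tulcea theorem, there is a random sequence
$x_1,\gamma_1,x_2,\gamma_2,\ldots$ such that $(x_j,\gamma_j,x_{j+1})$ has law $Q_j$ for each
$j$. The event that no $\gamma_j$ equals $\dagger$ has probability at least
$1-\sum_jr_j\ge1/2$. We restrict the probability measure to this event.

Almost surely $\gamma_j$ runs in $\Om$ from $x_j$ to $x_{j+1}$, and
$\sum_j\ell_{\gamma_j}<\infty$ by \eqref{eq:overlap}. Since $X$ is complete, the concatenation
$\gamma_1\gamma_2\cdots$ extends to a curve $\gamma$, which lies in $\Om$ except possibly for
its last point. Two consecutive curves $\gamma_j,\gamma_{j+1}$ cannot both be constant, since
then $\gamma_j$ would be the point $x_{j+2}\in H_{j+2}$. A nonconstant $\gamma_j$ has positive
length in $H_j$. So almost surely $\gamma$ is nonconstant and belongs to $\bigcap_n\Gamma_n$. By
\eqref{eq:overlap}, the law of $\gamma$ is a plan, and its mass is at least $1/2$. This
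contradiction proves the claim.

\medskip
\noindent\emph{Step 4: choosing the initial points.}
By Step 3 there is a nonzero plan $\sigma$ concentrated on $\bigcap_n\Gamma_n$. If it gives
positive mass to the constant curves, we restrict it to them and are done. Otherwise, let
$S_n(\gamma)\subset[0,\ell_\gamma]$ be the support of the measure $\chi_{G_n}(\gamma(t))\,dt$.
By Lemma \ref{lem:variation}, for $\sigma$-a.e. $\gamma$ each $S_n(\gamma)$ is a nonempty finite
union of nondegenerate closed intervals, on which $\chi_{G_n}\circ\gamma=1$ a.e. These sets
decrease, so $\tau(\gamma):=\lim_n\min S_n(\gamma)$ belongs to all of them, and $\tau$ is a
Borel function. Each $S_n(\gamma)$ contains a right or a left neighborhood of $\tau(\gamma)$,
and by monotonicity one of the two alternatives holds for every $n$. If the first does, replace
$\gamma$ by $\gamma|_{[\tau,\ell_\gamma]}$. If not, replace it by the reversal of
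$\gamma|_{[0,\tau]}$. The image of $\sigma$ under this Borel map is the required plan.
\end{proof}

\section{Closed ideals of BV functions}

In this section we show that the ideals $I_\Gamma$ are the only closed ideals of $\BV(\Om)$.
We start with two lemmas on truncation.

\begin{lemma}\label{lem:shrink}
Let $u,w_k\in\BV(\Om)$ with $w_k\ge0$ and $\|w_k\|\to0$. Then the functions
\[
u_k:=(u_+-w_k)_+-(u_--w_k)_+
\]
satisfy $|u_k|=(|u|-w_k)_+$ and $u_k\to u$ in $\BV(\Om)$.

Consequently, $u$ lies in the closure of an ideal $I$ if and only if $|u|\le w_k+|v_k|$ for some
such sequence $(w_k)$ and some $v_k\in I$. In particular, the closure of an ideal is an ideal.
\end{lemma}
\begin{proof}
We have $u-u_k=\min\{u_+,w_k\}-\min\{u_-,w_k\}$. By \eqref{eq:submodular} and lower
semicontinuity,
\[
\limsup_{k\to\infty}\|\min\{u_\pm,w_k\}\|\le
\|u_\pm\|-\liminf_{k\to\infty}\|\max\{u_\pm,w_k\}\|\le0.
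\]
If $|u|\le w_k+|v_k|$ with $v_k\in I$, then $|u_k|\le|v_k|$ and so $u_k\in I$. Conversely, if
$I\ni v_k\to u$, take $w_k:=|u-v_k|$.
\end{proof}

\begin{lemma}\label{lem:levels}
Let $I$ be a closed ideal and $u\in\BV(\Om)$. Then $u\in I$ if and only if
$\chi_{\{|u|>t\}}\in I$ for a.e. $t>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:coarea}, $\chi_{\{|u|>t\}}\in\BV(\Om)$ for a.e. $t>0$, and the functions
$\min\{(|u|-t)_+,1/t\}$ converge to $|u|$ in $\BV(\Om)$ as $t\to0$. Both implications now follow
from
\[
t\min\{(|u|-t)_+,1/t\}\le\chi_{\{|u|>t\}}\le|u|/t.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:generated}
Let $u,v_1,v_2,\ldots\in\BV(\Om)$. Then $u$ belongs to the closed ideal generated by the
functions $v_k$ if and only if $Tu(\gamma)=0$ for almost every curve $\gamma$ such that
$Tv_k(\gamma)=0$ for all $k$.
\end{theorem}
\begin{proof}
The condition is necessary by Lemma \ref{lem:kernel}. Suppose that it holds. The closed ideal
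$I$ in question is also generated by the single function
\begin{equation}\label{eq:single}
v:=\sum_k\frac{2^{-k}|v_k|}{1+\|v_k\|}.
\end{equation}
Take $t>0$ with $P(\{|u|>t\})<\infty$, and $t_n\searrow0$ with $P(\{v>t_n\})<\infty$. The sets
\begin{equation}\label{eq:Gn}
G_n:=\{|u|>t\}\setminus\{v>t_n\}
\end{equation}
decrease, and $\chi_{G_n}\in\BV(\Om)$. If $\inf_nc(G_n)>0$, then almost all curves of the plan
given by Proposition \ref{prop:key} satisfy $|Tu|\ge t$ and $Tv=0$. This contradicts the
assumption. Hence there are $w_n\ge\chi_{G_n}$ with $\|w_n\|\to0$. Since
$\chi_{\{|u|>t\}}\le w_n+v/t_n$, Lemma \ref{lem:shrink} gives $\chi_{\{|u|>t\}}\in I$. Thus
$u\in I$ by Lemma \ref{lem:levels}.
\end{proof}

Since $\BV(\Om)$ need not be separable, a further argument is required for arbitrary closed
ideals.

\begin{theorem}\label{thm:ideals}
Let $I\subset\BV(\Om)$. The following conditions are equivalent:
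\begin{enumerate}[{(1)}]
\item $I$ is a closed ideal.
\item $I$ is the closed ideal generated by one function.
\item $I=I_\Gamma$ for some family $\Gamma\subset\mathcal C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:generated} gives $(2)\implies(3)$, and Lemma \ref{lem:kernel} gives
$(3)\implies(1)$.

\medskip
\noindent$(1)\implies(2)$: Let $\mathcal F$ be the family of Borel sets $F\subset\Om$ with
$\chi_F\in I$, modulo $\mu$-null sets. It is closed under finite unions, and its characteristic
functions generate $I$ by Lemma \ref{lem:levels}. With the metric
\[
\varrho(E,F):=\mu(E\Delta F)+|P(E)-P(F)|
\]
it is a subspace of $L^1(\Om)\times\R$, and hence separable. Let $\mathcal F_0$ be a countable
dense subset.

Suppose (2) fails. By \eqref{eq:single}, no countable subfamily of $\mathcal F$ generates $I$.
So for each countable ordinal $\alpha$ we can recursively choose $F_\alpha\in\mathcal F$ whose
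characteristic function is not in the closed ideal generated by
$\mathcal F_0\cup\{F_\beta:\,\beta<\alpha\}$. By Theorem \ref{thm:generated} there is a nonzero
plan $\pi_\alpha$ concentrated on curves with
\begin{equation}\label{eq:germs}
T\chi_{F_\alpha}=1,\qquad T\chi_F=0\ \textrm{ for all }
F\in\mathcal F_0\cup\{F_\beta:\,\beta<\alpha\}.
\end{equation}
By density, the sets of $\mathcal F_0$ cover $\mu$-almost all of $F_\alpha$, and so
$\pi_\alpha$-a.e. curve is nonconstant. Multiply $\pi_\alpha$ by a positive constant so that
$m_{\pi_\alpha}\le\mu$. For some $\delta>0$, uncountably many of these plans have mass greater
than $\delta$, and from now on we use only their indices. By separability there is
$H_0\in\mathcal F$ such that every neighborhood of $H_0$ contains $F_\alpha$ for uncountably
many $\alpha$.

If $H_0\subset H\in\mathcal F$ and $\varrho(F,H_0)\to0$, then $\chi_{H\cap F}\to\chi_{H_0}$ in
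$L^1(\Om)$. Thus \eqref{eq:submodular} and lower semicontinuity give
\[
\limsup_{F\to H_0}P(H\cup F)\le P(H)+P(H_0)-\liminf_{F\to H_0}P(H\cap F)\le P(H).
\]
We can therefore choose $\alpha_1<\alpha_2<\ldots$ such that the sets
$H_j:=H_{j-1}\cup F_{\alpha_j}$ satisfy $P(H_j)\le P(H_{j-1})+2^{-j}$.

By \eqref{eq:germs}, $\pi_{\alpha_j}$-a.e. curve has an initial piece that lies, up to zero
length, in $A_j:=F_{\alpha_j}\setminus\bigcup_{i<j}F_{\alpha_i}$. For small $r>0$, the curves
that have such a piece of length $r$ still have mass greater than $\delta$. Restricting them to
$[0,r]$, we get a plan $\pi_j'$ of mass greater than $\delta$ with $m_{\pi_j'}\le\mu|_{A_j}$.
Fix $N\in\N$. The sets $A_j$ are disjoint, and so $\pi:=\pi_1'+\ldots+\pi_N'$ satisfies
$m_\pi\le\mu|_{H_N}$.

Take $E_k\in\mathcal F_0$ with $\varrho(E_k,H_N)\to0$ and $\chi_{E_k}\to\chi_{H_N}$ a.e. For
$\pi$-a.e. $\gamma$ we have $T\chi_{E_k}(\gamma)=0$ for all $k$, whereas
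$\int_\gamma\chi_{E_k}\,ds\to\ell_\gamma>0$. Hence $\Var(\chi_{E_k},\gamma)\ge1$ for all large
$k$. By Fatou's lemma and Lemma \ref{lem:variation},
\[
N\delta\le\liminf_{k\to\infty}P(E_k)=P(H_N)\le P(H_0)+1.
\]
This is impossible for large $N$.
\end{proof}

In a PI space, and in particular in $\R^n$, we can describe the closed ideals without curves.

\begin{corollary}
Let $\Om=X$ be a PI space and let $I\subset\BV(X)$ be a closed ideal, with generator $v\ge0$.
Then $u\in\BV(X)$ belongs to $I$ if and only if $\mathcal H$-a.e. $x\in X$ has the following
property: for every $\eps>0$ there is $\delta>0$ such that $\{|u|>\eps\}\cap\{v\le\delta\}$ has
density zero at $x$.
\end{corollary}
\begin{proof}
If $u\in I$, Lemma \ref{lem:shrink} gives $|u|\le w_k+C_kv$ with $C_k>0$ and $\|w_k\|\to0$. By
(B) we can assume that $w_k^\vee(x)\to0$ for $\mathcal H$-a.e. $x$. At such a point choose $k$
with $w_k^\vee(x)<\eps/2$, and let $\delta:=\eps/(2C_k)$. The set in question is contained in
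$\{w_k>\eps/2\}$, which has density zero at $x$.

Conversely, the property implies that for $\mathcal H$-a.e. $x$, one of the sets \eqref{eq:Gn}
satisfies $\chi_{G_n}^\vee(x)=0$. By Lemma \ref{lem:PI} and Proposition \ref{prop:key},
$c(G_n)\to0$. We conclude as in the proof of Theorem \ref{thm:generated}.
\end{proof}

The curves constructed in Proposition \ref{prop:key} need not be injective, and this cannot be
avoided.

\begin{example}
Let $\Om=X$ consist of segments $S_k$ of length $2^{-k}$, $k\ge1$, joined at a common end point,
with the path metric and the length measure. The function $v$ that equals $2^{-k}$ a.e. on
$S_k$ belongs to $\BV(X)$, and $Tv\neq0$ for almost every injective or constant curve. Consider
the curve that starts at the center and runs out and back along $\ldots,S_3,S_2,S_1$. The Dirac
mass at this curve is a plan, and $Tv=0$ on it. Hence the constant $1$ is not in the closed
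ideal generated by $v$, although injective curves do not detect this.
\end{example}

\section{BV functions with zero boundary values}

We now identify the closure of the compactly supported functions.

\begin{definition}
Let $D\subset X$. The class $\BV_0(D;\Om)$ consists of those $u\in\BV(\Om)$ for which there is a
Borel set $A\supset X\setminus D$ such that $Tu(\gamma)=0$ for almost every curve with
$\gamma(0)\in A$. When $\Om=X$, we write $\BV_0(D)$.
\end{definition}

If $D$ is Borel, one can of course take $A=X\setminus D$. For constant curves the condition says
that $u=0$ a.e. on $A\cap\Om$.

\begin{theorem}\label{thm:main}
For an arbitrary set $D\subset X$ and $u\in\BV(\Om)$, the following conditions are equivalent:
\begin{enumerate}[{(1)}]
\item $u\in\BV_0(D;\Om)$.
\item There are functions $u_k\in\BV(\Om)$, whose supports are compact subsets of $D$, such that
$\|u_k-u\|\to0$.
\end{enumerate}
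In {\rm(2)} one can require $|u_k|\le|u|$.
\end{theorem}
\begin{proof}
\hfill\\
\noindent$(1)\implies(2)$: Let $A$ be as in the definition. For $E\subset X$, call
$w\in\BV(\Om)$ \emph{admissible} for $E$ if $w\ge0$, and $w\ge|u|$ a.e. on $U\cap\Om$ for some
open set $U\supset E$. Let
\[
\Phi(E):=\inf\{\|w\|:\,w\textrm{ is admissible for }E\}\le\|u\|.
\]
The set function $\Phi$ is monotone, countably subadditive, and outer regular. If
$z\in\BV(\Om)$, then $|u-z|$ is admissible for $X\setminus\supp z$, and so
\begin{equation}\label{eq:Phi}
\Phi(X\setminus\supp z)\le\|u-z\|.
\end{equation}

Next, $\Phi$ is continuous along increasing sequences $E_1\subset E_2\subset\ldots$. The
argument is the usual one, compare \cite[Theorem 3.4]{HaKi}. Take $w_n$ admissible for $E_n$
with $\|w_n\|\le\Phi(E_n)+2^{-n}\eps$, and let $h_n:=\max\{w_1,\ldots,w_n\}$. Since
$\min\{h_{n-1},w_n\}$ is admissible for $E_{n-1}$, \eqref{eq:submodular} gives
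\[
\|h_n\|-\Phi(E_n)\le\|h_{n-1}\|-\Phi(E_{n-1})+2^{-n}\eps.
\]
Thus $\|h_n\|\le\Phi(E_n)+\eps$. By monotone convergence and lower semicontinuity,
$\sup_nh_n$ has norm at most $\lim_n\Phi(E_n)+\eps$, and it is admissible for $\bigcup_nE_n$.
Hence $\Phi$ is a Choquet capacity on the Polish space $X$. By Choquet's theorem
\cite[Theorem 30.13]{Kec}, its value on an analytic set is the supremum of its values on the
compact subsets.

Let $K\subset A$ be compact and nonempty. The functions
\[
v_k:=\min\{(\dist(\cdot,K)-1/k)_+,\,(k-\dist(\cdot,K))_+\}
\]
are Lipschitz with bounded support, and their common zero set is $K$. So by (1) and Theorem
\ref{thm:generated}, $u$ lies in the closed ideal that they generate. By Lemma
\ref{lem:shrink}, this means that $u$ is a norm limit of functions $z$ satisfying
$|z|\le C(v_1+\ldots+v_N)$ for some $C,N$. Such functions vanish near $K$, and so $\Phi(K)=0$ by
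\eqref{eq:Phi}. We conclude that $\Phi(A)=0$.

Let $(x_i)$ be dense in $X$ and let $j\ge1$. The functions $(1/j-d(\cdot,x_i))_+$, $i\in\N$,
have no common zero. By Theorem \ref{thm:generated}, the closed ideal that they generate is
$\BV(\Om)$. Given $\eps>0$, the same reasoning as above now gives a finite union $C_j$ of closed
balls of radius $1/j$ with $\Phi(X\setminus C_j)<2^{-j}\eps$. The set $K_\eps:=\bigcap_jC_j$ is
closed and totally bounded, hence compact, and
\[
\Phi(A\cup(X\setminus K_\eps))<\eps.
\]
Choose $w_k$ admissible for $A\cup(X\setminus K_{1/k})$ with $\|w_k\|<1/k$, and define $u_k$ as
in Lemma \ref{lem:shrink}. Then $u_k\to u$ in $\BV(\Om)$ and $|u_k|=(|u|-w_k)_+\le|u|$. The
support of $u_k$ is a closed set contained in $K_{1/k}\setminus A$, and so it is a compact
subset of $D$.

\medskip
\noindent$(2)\implies(1)$: Let $A:=X\setminus\bigcup_k\supp u_k$, and let $\Gamma$ be the family
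of curves starting in $A$. Each $u_k$ vanishes a.e. in a neighborhood of $A$, so
$u_k\in I_\Gamma$. By Lemma \ref{lem:kernel}, $u\in I_\Gamma$.
\end{proof}

\begin{remark}
The proof only needs $A$ to be analytic, so one may take $A=X\setminus D$ whenever this set is
analytic. By Lemma \ref{lem:shrink}, the theorem also shows that $\BV_0(D;\Om)$ is a closed
ideal. For $D=\Om$ it says that $u$ is a norm limit of functions with compact support in $\Om$
exactly when $Tu=0$ for almost every curve starting on $\partial\Om$.
\end{remark}

The next proposition shows that Theorem \ref{thm:main} contains \cite[Theorem 3.16]{L}.

\begin{proposition}\label{prop:consistent}
Let $\Om=X$ be a PI space, $D\subset X$, and $u\in\BV(X)$. Then $u\in\BV_0(D)$ if and only if
\eqref{eq:pointwise} holds.
\end{proposition}
\begin{proof}
If \eqref{eq:pointwise} holds, then $X\setminus D\subset A:=\{u^\wedge=u^\vee=0\}\cup N$ for a
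Borel set $N$ with $\mathcal H(N)=0$. By Lemma \ref{lem:PI}, $Tu=0$ for almost every curve
starting in $A$. Conversely, take $u_k$ from Theorem \ref{thm:main}. Then
$|u|^\vee=|u-u_k|^\vee$ on $X\setminus D$, and (B) gives \eqref{eq:pointwise}.
\end{proof}

In general spaces, \eqref{eq:pointwise} cannot be repaired by choosing other representatives or
other null sets.

\begin{example}\label{ex:no pointwise}
Let $\Om=X=[0,1]^2$ and $S:=[0,1]\times\{0\}$. Let $\mu$ be Lebesgue measure plus the length
measure of $S$, and let $u:=\chi_{X\setminus S}$. The characteristic function of an open set $U$
is the limit of $\min\{1,(i\dist(\cdot,X\setminus U)-1)_+\}$. Using this, we see that
$u\in\BV(X)$, and that $\|\chi_{B(x,r)\setminus S}\|\le Cr$ for $x\in S$ and $r<1$. Hence
$u\in\BV_0(X\setminus\{x\})$ for every $x\in S$. On the other hand,
$1\notin\BV_0(X\setminus\{x\})$, since the Dirac mass at a segment of $S$ starting at $x$ is a
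plan. Also $u\notin\BV_0(X\setminus S)$, since the uniform distribution on the vertical segments
is a plan.

Suppose there were a class $\mathcal N$ of subsets of $X$, and a set $Z(v)\subset X$ for each
$v\in\BV(X)$, such that for all open $D$,
\[
v\in\BV_0(D)\quad\textrm{if and only if}\quad Z(v)\setminus D\in\mathcal N.
\]
The choice $D=X$ gives $\emptyset\in\mathcal N$. For $x\in S$ and $D=X\setminus\{x\}$, the
choice $v=1$ gives $\{x\}\notin\mathcal N$, and then $v=u$ gives $x\notin Z(u)$. Thus
$Z(u)\cap S=\emptyset$, and so $u\in\BV_0(X\setminus S)$, which is false.
\end{example}

Theorem \ref{thm:main} also fails if the exceptional nonconstant curves are required to have
zero $1$-modulus, even for a constant function on a compact geodesic space.

\begin{example}\label{ex:tree}
Choose numbers $a_s>0$ with finite sum, indexed by the finite sequences $s$ of positive
integers, including the empty one. Let $S_s$ be a copy of $[0,2a_s]$. Equip its first half with
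the length measure and its second half with $a_s$ times the length measure. Glue the initial
point of $S_{sk}$ to the point $(1+2^{-k})a_s$ of $S_s$. Let $\Om=X$ be the completion of the
resulting tree in the path metric, and let $A$ be the set of added points, with $\mu(A)=0$.

Let $U_s$ be the open part of $X$ beyond the midpoint of $S_s$. Approximating $\chi_{U_s}$ by
functions that rise from $0$ to $1$ between two consecutive gluing points, we get
$P(U_s)\le a_s$. The union $V_n$ of the sets $U_s$ over the sequences of length $n$ is an open
neighborhood of $A$, and $\|\chi_{V_n}\|\to0$. Thus $1$ is a norm limit of functions with
compact support in $X\setminus A$.

Now let $0\le\rho\in L^1(X)$ be Borel. Choose $k_1,k_2,\ldots$ successively so that the line
integral of $\rho$ from the midpoint of $S_{k_1\ldots k_{n-1}}$ to the initial point of
$S_{k_1\ldots k_n}$ is less than $2^{-n}$. The corresponding branch, reversed, is a curve
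starting in $A$ with $\int_\gamma\rho\,ds\le\|\rho\|_{L^1(X)}+1$. Hence the nonconstant curves
starting in $A$ have positive $1$-modulus, and $T1=1$ on all of them.
\end{example}

\section{The variational BV-capacity}

In this last section we take $\Om=X$ and apply Theorem \ref{thm:main} to capacities.

\begin{definition}
For $A\subset D\subset X$, let
\[
\rcapa_{\BV}(A,D):=\inf\|Du\|(X),
\]
where $u$ ranges over the functions in $\BV_0(D)$ such that $Tu\ge1$ for almost every curve
starting in some Borel set that contains $A$.
\end{definition}

For such $u$ and any Lipschitz function $0\le\eta\le1$ with bounded support, we have
\begin{equation}\label{eq:obstacle}
(\eta-u)_+\in\BV_0(X\setminus A).
\end{equation}
In a PI space, \eqref{eq:obstacle} and Proposition \ref{prop:consistent} give $u^\wedge\ge1$
$\mathcal H$-a.e. on $A$. Lemma \ref{lem:PI} gives the converse, so there our definition agrees
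with the one in \cite{L}.

\begin{theorem}\label{thm:outer}
If $D\subset X$ and $A\subset\inte D$, then
\[
\rcapa_{\BV}(A,D)=\inf\{\rcapa_{\BV}(V,D):\,V\textrm{ is open and }A\subset V\subset D\}.
\]
\end{theorem}
\begin{proof}
By monotonicity the left-hand side is at most the infimum. Let $u$ be a test function for
$\rcapa_{\BV}(A,D)$ and let $\eps>0$. Cover $\inte D$ by open balls $B_j$, $j\ge1$, for which
there are Lipschitz functions $0\le\eta_j\le1$ with bounded support in $\inte D$ and $\eta_j=1$
on $B_j$. Let $h_j:=(\eta_j-u)_+\in\BV_0(D)$. By \eqref{eq:obstacle} and Theorem
\ref{thm:main}, there are $z_j$ with $|z_j|\le h_j$, $\supp z_j\cap A=\emptyset$, and
$\|h_j-z_j\|<2^{-j}\eps$. Since $\BV_0(D)$ is a closed ideal, it contains
\[
w:=u+\sum_j(h_j-z_j).
\]
The terms of the sum are nonnegative. Thus $w\ge1$ a.e. on the open set
$V:=\bigcup_j(B_j\setminus\supp z_j)$, and $A\subset V\subset D$. Hence
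$\rcapa_{\BV}(V,D)\le\|Dw\|(X)\le\|Du\|(X)+\eps$, which proves the theorem.
\end{proof}

\end{document}
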